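\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Induced Automorphisms without Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
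\subjclass[2020]{Primary 14J50; secondary 14J42, 14F08}
\keywords{irreducible symplectic manifolds, automorphisms, stability conditions}

\begin{abstract}
Mongardi and Wandel gave a lattice criterion for a group of automorphisms of a manifold of $K3^{[n]}$-type to come from a $K3$ surface. We prove it by reading off both the surface and an invariant stability condition from one invariant ample class. The argument treats all finite groups at once and does not use the minimal model program for moduli spaces of stable objects. We also show that the criterion fails for infinite groups.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a $K3$ surface acts on a moduli space of stable objects whenever it preserves the Mukai vector and the stability condition. For Hilbert schemes this construction goes back to Beauville \cite{Bea83}, and Ohashi and Wandel \cite{OW13} applied it to other moduli spaces of sheaves. Mongardi and Wandel called the resulting automorphisms \emph{induced} and characterised them by their action on cohomology \cite[Thm.\ 3.4]{MW14}. The aim of this note is a simpler proof of their criterion, in the following form.

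\begin{thm*}
Let $X$ be a projective manifold of $K3^{[n]}$-type and let $G\subset\Aut(X)$ be a finite group. Suppose that $G$ acts trivially on the discriminant group of $H^2(X,\Z)$ and fixes pointwise a hyperbolic plane in the algebraic part of the Mukai lattice. Then $G$ acts on a projective $K3$ surface $S$, and $X$ is equivariantly isomorphic to a moduli space $M_{\tau_{\beta,\omega}}(v)$ on $S$, where $v$, $\beta$ and $\omega$ are $G$-invariant.
\end{thm*}

This is Theorem \ref{thm:main}. The invariance of the stability condition is a small addition to the original statement, which allows the induced action to be a priori birational.

The proof in \cite{MW14} has two parts. The first shows that $X$ is birational to a moduli space, as was also found by Addington \cite[Prop.\ 4]{Add16}. It then applies the theorem of Bayer and Macr\`i that every minimal model of a moduli space is again one \cite[Thm.\ 1.2]{BM14b}, which rests on their classification of walls. The second part moves the action to the surface, separately for symplectic, purely non-symplectic and mixed groups. Camere, Kapustka, Kapustka and Mongardi \cite{CKKM19} later extended the criterion to twisted sheaves.

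We use neither wall-crossing nor birational models, and we do not distinguish between types of groups. Take an invariant ample class $h$ with $h^2=v^2$. The vector $v-ih$ is isotropic, so the hyperbolic plane lets us write
\[
v-ih=z\exp(\beta+i\omega),\qquad z\in\C^*.
\]
After a small invariant perturbation, $\omega$ selects the ample cone of $S$, and hence the action on $S$, while $(\beta,\omega)$ gives the stability condition. The natural polarisation of the moduli space is then close to a multiple of $h$, so the Torelli theorem identifies this space with $X$ itself.

The perturbation requires that $h$ be orthogonal to no class in a certain set. This is a known consequence of the description of the ample cone in \cite{BM14b}, \cite{BHT15} and \cite{Mon15}. Since that description depends on the classification of walls, we prove what we need directly, with one pencil of extensions. The check that these extensions are stable adapts the parallelogram argument of \cite[Sect.\ 9]{BM14b}. The idea of obtaining invariant stability conditions from invariant positive subspaces of the Mukai lattice comes from Huybrechts' work on symplectic groups \cite{Huy16b}. Beckmann and Oberdieck \cite[Prop.\ 1.4]{BO20} combined that work with \cite{BM14b} to lift symplectic actions from a moduli space to the derived category.

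Finiteness of $G$ is assumed in \cite{CKKM19}, but it is not written in the statement of \cite[Thm.\ 3.4]{MW14}. It cannot be left out:

\begin{prop*}
There is a projective manifold $X$ of $K3^{[2]}$-type with an infinite cyclic group $G\subset\Aut(X)$ satisfying both lattice conditions, such that every $K3$ surface on which $X$ is a moduli space has finite automorphism group.
\end{prop*}

This is Proposition \ref{prop:infinite}; it plays no role in the proof of the theorem.

Section \ref{sec:prel} states the results we quote, namely the Torelli theorems and the basic facts on stability conditions and their moduli spaces. Section \ref{sec:ample} proves the property of ample classes mentioned above, and Section \ref{sec:induced} proves the criterion. Section \ref{sec:ex} gives two examples concerning its hypotheses.

Throughout, manifolds are complex and projective, $n\geq2$, and ample classes may have real coefficients.

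\section{Preliminaries}\label{sec:prel}

\subsection{Lattices and the Torelli theorems}

We write $U$ for the hyperbolic plane and call a vector of square $-2$ a \emph{root}. The Mukai lattice $H^*(S,\Z)$ of a $K3$ surface $S$ has the pairing
\begin{equation}\label{eq:mukai}
\bigl((r,c,s),(r',c',s')\bigr)=(c,c')-rs'-r's,
\end{equation}
and $H^0\oplus H^4$ is declared to be of type $(1,1)$.

Let $X$ be a manifold of $K3^{[n]}$-type and let $A_X$ be the discriminant group of $H^2(X,\Z)$. Markman \cite[Cor.\ 9.5]{Mar11} constructs a primitive embedding
\[
H^2(X,\Z)=v^\perp\subset\Lambda_X,\qquad v\text{ primitive},\quad v^2=2n-2,
\]
into an even unimodular lattice of signature $(4,20)$, canonical up to isometry. We extend the Hodge structure so that $v$ has type $(1,1)$, and denote by $N\subset\Lambda_X$ the lattice of integral $(1,1)$-classes. Its signature is $(2,\rho(X)-1)$. Hence, for every ample class $h$,
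\begin{equation}\label{eq:index}
\langle v,h\rangle^\perp\subset N_\R\ \text{ is negative definite.}
\end{equation}
For $X=S^{[n]}$ we have $\Lambda_X=H^*(S,\Z)$ and $v=(1,0,1-n)$. If $H$ is ample on $S$, then $(0,H,0)$ is the pullback of an ample class on the symmetric product, so it is nef and not ample.

\begin{thm}[Verbitsky, Markman]\label{thm:torelli}
Let $X$ and $Y$ be of $K3^{[n]}$-type. Let $\psi\colon H^2(X,\Z)\to H^2(Y,\Z)$ be a Hodge isometry which extends to an isometry $\Lambda_X\to\Lambda_Y$ and takes some ample class to an ample class. Then $\psi=f^*$ for a unique isomorphism $f\colon Y\to X$.
\end{thm}

For existence see \cite[Thms.\ 1.3 and 9.8]{Mar11}, and for uniqueness \cite[Prop.\ 10]{Bea83} and \cite[Thm.\ 2.1]{HT13}.

Given a sublattice $U\subset N$, we choose a basis of it so as to write $\Lambda_X=\Z\oplus U^\perp\oplus\Z$ with the pairing \eqref{eq:mukai}. Then $U^\perp$ is a $K3$ lattice, and $N_U:=N\cap U^\perp$ has exactly one positive direction. The surjectivity of the period map and the Torelli theorem for $K3$ surfaces \cite[Chs.\ 7 and 8]{Huy16a} read as follows.

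\begin{thm}\label{thm:k3}
Let $\omega\in N_U\otimes\R$ have positive square and be orthogonal to no root of $N_U$. Then there are a projective $K3$ surface $S$ and a Hodge isometry $U^\perp\cong H^2(S,\Z)$ under which $\omega$ is ample; in particular $\Lambda_X\cong H^*(S,\Z)$. Every Hodge isometry of $U^\perp$ fixing $\omega$ comes from a unique automorphism of $S$.
\end{thm}

\subsection{Moduli spaces of stable objects}

Let $S$ be a projective $K3$ surface and let $N$ be the algebraic part of $H^*(S,\Z)$. All stability conditions are taken in Bridgeland's component $\Stab^\dagger(S)$. We write central charges as $Z=(\Omega,-)$ with $\Omega\in N_\C$, and put $\exp(x)=(1,x,x^2/2)$.

\begin{thm}[{Bridgeland \cite[Thm.\ 1.1 and Sects.\ 6, 10, 11]{Bri08}}]\label{thm:bri}\leavevmode
\begin{enumerate}
\item Suppose that $\re\Omega$ and $\im\Omega$ span a positive definite plane orthogonal to no root of $N$. Then $\Omega$ or $\overline\Omega$ is the central charge of a stability condition.
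\item Let $\beta,\omega\in\NS(S)_\R$ with $\omega$ ample, and let $Z=(\exp(\beta+i\omega),-)$. Suppose that $Z(\delta)\notin\R_{\leq0}$ for all roots $\delta\in N$ of positive rank. Then there is a unique stability condition $\tau_{\beta,\omega}$ with central charge $Z$ for which all skyscraper sheaves of points are stable of phase $1$.
\end{enumerate}
\end{thm}

We have $\chi(E,F)=-(v(E),v(F))$, and so $v(F)^2\geq-2$ for a stable object $F$, by Serre duality. Let $v\in N$ be primitive with $v^2=2n-2$. A stability condition is \emph{$v$-generic} if all semistable objects of class $v$ are stable. When $(\Omega,v)\neq0$ we set
\[
\ell(\Omega):=-\im\frac{\Omega}{(\Omega,v)}\ \in\ v^\perp\cap N_\R .
\]
This class depends only on the line $\C\Omega$.

\begin{thm}[{\cite[Thm.\ 1.3 and Sects.\ 5--7]{BM14a}}]\label{thm:moduli}
Let $\tau$ be a stability condition with central charge $(\Omega,-)$.
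\begin{enumerate}
\item Every non-zero $a\in N$ with $a^2\geq-2$ is the class of a $\tau$-semistable object.
\item If $\tau$ is $v$-generic, the moduli space $M=M_\tau(v)$ is a projective manifold of $K3^{[n]}$-type. The Mukai homomorphism $\theta\colon v^\perp\to H^2(M,\Z)$ is a Hodge isometry, its inverse is Markman's embedding, and $\theta(\ell(\Omega))$ is ample.
\end{enumerate}
\end{thm}

These facts are obtained by reduction to the results of Mukai, O'Grady and Yoshioka on (twisted) sheaves. For the assertion on Markman's embedding see \cite[Sect.\ 9]{Mar11} and \cite[Sect.\ 1]{BHT15}.

The map $\theta$ is defined by a quasi-universal family and does not depend on its choice. We use two consequences of the definition. First, if a family $\mc E$ of stable objects over a smooth projective curve $C$ has classifying map $\gamma\colon C\to M$, then
\begin{equation}\label{eq:degree}
\deg\gamma^*\theta(x)=\bigl(x,v(Rp_{S*}\mc E)\bigr)\qquad\text{for }x\in v^\perp\cap N_\R.
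\end{equation}
Second, let $\tau=\tau_{\beta,\omega}$ and let $\varphi\in\Aut(S)$ fix $v$, $\beta$ and $\omega$. Then $\varphi$ preserves $\tau$, by the uniqueness in Theorem \ref{thm:bri}, and $E\mapsto\varphi_*E$ is an automorphism $\widehat\varphi$ of $M$. The pullback of a quasi-universal family by $\widehat\varphi\times\varphi$ is again quasi-universal, whence
\begin{equation}\label{eq:equiv}
\widehat\varphi^{\,*}\circ\theta=\theta\circ\varphi^*.
\end{equation}

\section{Ample Classes and Moduli Spaces}\label{sec:ample}

No group appears in this section. We fix a manifold $X$ of $K3^{[n]}$-type such that $N$ contains a copy of $U$. By Theorem \ref{thm:k3}, we can identify $\Lambda_X$ with the Mukai lattice of a projective $K3$ surface $S$. For any such identification, the central charge tells us when a moduli space is $X$.

\begin{lem}\label{lem:recognise}
Let $\tau$ be a $v$-generic stability condition with central charge $(\Omega,-)$. If $\pm\ell(\Omega)$ is ample on $X$, there is an isomorphism $f\colon M_\tau(v)\to X$ with $f^*=\pm\theta$, the two signs being the same.
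\end{lem}

\begin{proof}
By Theorem \ref{thm:moduli}(2), the map $\pm\theta$ satisfies the hypotheses of Theorem \ref{thm:torelli}.
\end{proof}

Consider the set
\[
\mc W:=\{a\in N\setminus\{0\}\mid a^2\geq-2,\ \ 0\leq(a,v)\leq v^2/2\}.
\]
As $v$ is primitive, no element of $\mc W$ is proportional to $v$.

\begin{prop}\label{prop:ample}
An ample class $h$ on $X$ is orthogonal to no element of $\mc W$.
\end{prop}

\begin{proof}
Suppose that $\mc W\cap h^\perp\neq\emptyset$. By \eqref{eq:index}, the quadratic form
\[
x\mapsto -x^2+2(x,v)^2/v^2+2(x,k)^2/k^2
\]
on $N_\R$ is positive definite for every ample class $k$. So only finitely many $a\in\mc W$ satisfy $|(a,k)|\leq1$ for some $k$ in a small compact neighbourhood of $h$. It follows that, for $k$ close enough to $h$, the function $|(-,k)|$ attains its minimum $\epsilon$ on $\mc W$ at a class $a$ orthogonal to $h$. We take $k$ very general, so that $k^\perp\cap N=\Z v$ and hence $\epsilon>0$.

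Put $m=(a,v)$ and $b=v-a$. Then $b^2=a^2+v^2-2m\geq-2$. Applying \eqref{eq:index} to $a-(m/v^2)v$ gives $a^2<m^2/v^2\leq m/2$.

\smallskip
\emph{Step 1: we have $(a,b)\geq2$.} Otherwise $m-1\leq a^2<m/2$. As $a^2$ is even, this forces $m=1$ and $a^2=0$. Then $a$ and $v$ span a hyperbolic plane $U'$, and $v=(1,0,1-n)$ with respect to the basis $v-(n-1)a,\,-a$. The class $h$ lies in $N_{U'}\otimes\R$. Move it slightly in this space to a class $h'$ which is still ample on $X$ and is orthogonal to no root of $N_{U'}$. Theorem \ref{thm:k3} gives a $K3$ surface $S'$ on which $h'$ is ample, and identifies $(\Lambda_X,v)$ with the corresponding pair for $S'^{[n]}$. Since $h'$ is ample on $X$ and nef on $S'^{[n]}$, the two ample cones meet. They are therefore equal by Theorem \ref{thm:torelli}. This is absurd, because $h'$ is not ample on $S'^{[n]}$.

\smallskip
\emph{Step 2: $X$ is a moduli space.} By Theorem \ref{thm:bri}(1), for one choice of sign there is a stability condition $\tau$ on $S$ with
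\[
Z(x)=(x,v)\mp i(x,k).
\]
Only the classes in $\Z v$ have real central charge, so $\tau$ is $v$-generic. As $\ell(v\mp ik)=\pm k/v^2$, Lemma \ref{lem:recognise} identifies $M_\tau(v)$ with $X$.

Rename $a,b$ as $a_+,a_-$, in the order for which $\im Z(a_+)=\epsilon$ and $\im Z(a_-)=-\epsilon$. The real parts of $Z(a_+)$ and $Z(a_-)$ are non-negative and not both zero. By Theorem \ref{thm:moduli}(1) there are semistable objects $A_\pm$ of class $a_\pm$, and we may take their phases to satisfy $\phi_-<0<\phi_+<\phi_-+1$. Both lie in the heart of objects with phases in $(\phi_+-1,\phi_+]$. By Serre duality $\Ext^j(A_+,A_-)$ vanishes for $j\notin\{0,1,2\}$, so
\[
\dim\Ext^1(A_+,A_-)\geq(a,b)\geq2.
\]

\smallskip
\emph{Step 3: every non-split extension $0\to A_-\to E\to A_+\to0$ is stable.} Suppose that $E$ is not stable. Refine its Harder--Narasimhan filtration to one with stable factors $F_1,\dots,F_p$, where $p\geq2$. Their phases lie in $[\phi_-,\phi_+]$, so
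\[
Z(F_j)=s_jZ(a_+)+t_jZ(a_-),\qquad s_j,t_j\geq0,\qquad \sum s_j=\sum t_j=1.
\]
The numbers $(v(F_j),v)=\re Z(F_j)$ are non-negative with sum $v^2$. Hence $v(F_j)\in\mc W$ for some $j$. For this $j$, the minimality of $\epsilon$ gives $|s_j-t_j|\geq1$, so $(s_j,t_j)$ is $(1,0)$ or $(0,1)$. In the first case all other $s_l$ vanish, and in the second all other $t_l$ do. Either way every factor has phase $\phi_+$ or $\phi_-$, and the first Harder--Narasimhan factor $E_+\subset E$ has phase $\phi_+$ and central charge $Z(a_+)$.

The map $E_+\to A_+$ is a morphism in the abelian category of semistable objects of phase $\phi_+$. Its kernel embeds in $A_-$, and so is zero. Its cokernel then has central charge $0$, and so is zero too. Thus the extension splits.

\smallskip
\emph{Step 4: the contradiction.} A two-dimensional subspace of $\Ext^1(A_+,A_-)$ defines a triangle
\[
A_-\boxtimes\mc O(1)\to\mc E\to A_+\boxtimes\mc O
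\]
on $S\times\PP^1$. By Step 3 it gives a morphism $\gamma\colon\PP^1\to M_\tau(v)\cong X$. We have $v(Rp_{S*}\mc E)=2a_-+a_+=v+a_-$, so \eqref{eq:degree} yields $|\deg\gamma^*x|=|(x,a)|$ for $x\in\NS(X)_\R$. Taking $x=k$ shows that $\gamma$ is not constant. Taking the ample class $x=h$ shows that it is.
\end{proof}

\section{Induced Automorphism Groups}\label{sec:induced}

Let $X$ be of $K3^{[n]}$-type and let $G\subset\Aut(X)$. If $G$ acts trivially on $A_X$, its action on $H^2(X,\Z)$ extends to an action on $\Lambda_X$ by Hodge isometries fixing $v$ \cite[Cor.\ 1.5.2]{Nik80}. We recall the notion introduced in \cite[Def.\ 3.2]{MW14}.

\begin{defn}\label{defn:num}
The group $G$ is \emph{numerically induced} if
\begin{itemize}
\item it acts trivially on $A_X$, and
\item the invariant lattice $N^G$ contains a copy of $U$.
\end{itemize}
\end{defn}

\begin{rmk}
Being unimodular, $U$ is automatically a direct summand. In \cite{MW14} any primitive embedding of $H^2(X,\Z)$ into the Mukai lattice is allowed, which for finite $G$ gives the same notion. Indeed, $N^G$ is the orthogonal complement in the Mukai lattice of $(\NS(X)^G)^\perp\subset H^2(X,\Z)$. So its signature and discriminant form do not depend on the embedding, and an even lattice containing $U$ is determined by these invariants \cite[Cors.\ 1.6.2 and 1.13.4]{Nik80}.
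\end{rmk}

\begin{thm}\label{thm:main}
Let $X$ be of $K3^{[n]}$-type and let $G\subset\Aut(X)$ be finite and numerically induced. Then there are a projective $K3$ surface $S$, an embedding $G\subset\Aut(S)$, a $G$-invariant Mukai vector $v$ and $G$-invariant classes $\beta,\omega\in\NS(S)_\R$ such that $\tau=\tau_{\beta,\omega}$ is $v$-generic and $X$ is $G$-equivariantly isomorphic to $M_\tau(v)$.
\end{thm}

\begin{proof}
Fix $U\subset N^G$ and put $V=N_U^G\otimes\R$. By averaging we find a $G$-invariant ample class $h$, which we scale so that $h^2=v^2$. Then $v-ih$ is isotropic and invariant. Its first coordinate $z$ is not zero, because by \eqref{eq:index} the isotropic vector $(0,0,1)$ cannot be orthogonal to both $v$ and $h$. Therefore
\[
v-ih=z\exp(x_0),\qquad x_0=\beta_0+i\omega_0\in V_\C.
\]
Pairing with the conjugate gives $|z|^2\omega_0^2=v^2>0$. Moreover $\ell(\exp x_0)=h/v^2$.

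For $x=\beta+i\omega\in V_\C$ write $Z_x=(\exp x,-)$. Choose an open ball $B\subset V_\C$ around $x_0$ on which $\omega^2>0$, $Z_x(v)\neq0$ and $\ell(\exp x)$ is ample on $X$. Each $a\in N$ defines a holomorphic function $q_a(x)=Z_x(a)/Z_x(v)$ on $B$, with
\begin{equation}\label{eq:q}
q_a(x_0)=\frac{(a,v)-i(a,h)}{v^2}.
\end{equation}
We claim that a very general $x\in B$ has the following properties:
\begin{enumerate}
\item[(a)] $(\omega,C)\neq0$ for every root $C\in N_U$;
\item[(b)] $\im Z_x(r,c,s)=(c-r\beta,\omega)\neq0$ for every $(r,c,s)\in N$ with $r\neq0$;
\item[(c)] $\im q_a(x)\neq0$ for every $a\in N$ such that $q_a$ is not constant.
\end{enumerate}
These conditions involve countably many real analytic functions, so it is enough to see that none of them vanishes identically. For (a), a root $C\in N_U$ orthogonal to $V$ would be orthogonal to $\exp(x_0)$, hence to $v$ and $h$, contrary to Proposition \ref{prop:ample}. For (b), move $\beta$ in the direction of $\omega$. For (c), use the open mapping theorem. We fix such an $x$.

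By (a) and Theorem \ref{thm:k3} we have $\Lambda_X=H^*(S,\Z)$ for a projective $K3$ surface $S$ on which $\omega$ is ample. Since $G$ fixes $U$ and $\omega$, each $g\in G$ determines a unique $\varphi_g\in\Aut(S)$ with $\varphi_g^*=g^*$ on $\Lambda_X$, and $g\mapsto\varphi_g$ is a homomorphism. By (b) and Theorem \ref{thm:bri}(2), the stability condition $\tau=\tau_{\beta,\omega}$ exists.

Suppose that some object of class $v$ is strictly $\tau$-semistable. One of its stable factors has a class $a$ with $a^2\geq-2$ and $q_a(x)\in(0,\frac12]$. By (c) the function $q_a$ is constant. Now \eqref{eq:q} shows that $a\in\mc W\cap h^\perp$, contrary to Proposition \ref{prop:ample}. So $\tau$ is $v$-generic.

Lemma \ref{lem:recognise} gives an isomorphism $f\colon M_\tau(v)\to X$ with $f^*=\theta$. By \eqref{eq:equiv},
\[
(f\circ\widehat\varphi_g)^*=\widehat\varphi_g^{\,*}\circ\theta=\theta\circ g^*=(g\circ f)^*.
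\]
The uniqueness in Theorem \ref{thm:torelli} gives $f\circ\widehat\varphi_g=g\circ f$. Thus $f$ is equivariant and $g\mapsto\varphi_g$ is injective.
\end{proof}

In the non-symplectic situation singled out in the introduction of \cite{MW14}, finiteness is automatic.

\begin{cor}\label{cor:nonsymp}
Let $G\subset\Aut(X)$ act trivially on $A_X$ and fix pointwise a copy of $U$ in $H^2(X,\Z)$. If $G$ contains a non-symplectic element, then the conclusion of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
A class fixed by a non-symplectic automorphism is orthogonal to the symplectic form $\sigma_X$, so $U\subset N^G$. The group preserves the positive three-space spanned by $\re\sigma_X$, $\im\sigma_X$ and a positive vector of $U$, as well as its negative definite complement. Since it acts faithfully on the lattice $H^2(X,\Z)$, it is finite.
\end{proof}

\section{Examples}\label{sec:ex}

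We show that neither the condition on $A_X$ nor finiteness can be removed.

\begin{ex}
The condition on $A_X$ is empty for $n=2$, but Corollary \ref{cor:nonsymp} needs it for $n\geq3$. Take $X$ with $\NS(X)\cong U$. The isometry of $\Lambda_X$ which is $1$ on $\NS(X)$ and $-1$ on its complement comes from a non-symplectic involution of $X$, by Theorem \ref{thm:torelli}. A $K3$ surface with the same transcendental lattice as $X$ has Picard rank one and degree $2n-2\geq4$, so it has no non-trivial automorphism \cite[Ch.\ 15]{Huy16a}.
\end{ex}

For the second example we follow Oguiso \cite{Ogu14} in using Beauville involutions to make $\Aut(S^{[2]})$ infinite while $\Aut(S)$ is finite. The additional point is to find an invariant hyperbolic plane.

\begin{prop}\label{prop:infinite}
Let $S$ be a $K3$ surface such that $\NS(S)$ has a basis $H_1,H_2,H_3$ with $H_i^2=4$ and $(H_i,H_j)=7$ for $i\neq j$. Then $X=S^{[2]}$ has a numerically induced group of automorphisms $G\cong\Z$. On the other hand, $\Aut(S')$ is finite for every $K3$ surface $S'$ on which $X$ is a moduli space of stable objects.
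\end{prop}

\begin{proof}
The lattice is even of signature $(1,2)$ and determinant $162$, so $S$ exists by \cite[Cor.\ 2.9]{Mor84}. For $D=\sum x_iH_i$ put $t=\sum x_i$ and $d_i=(D,H_i)=7t-3x_i$. Then
\[
D^2=7t^2-3\sum x_i^2=\tfrac1{54}\Bigl(7\bigl(\textstyle\sum d_i\bigr)^2-18\sum d_i^2\Bigr).
\]
A root has $t\neq0$. If $t>0$, it satisfies $x_i\leq\sqrt3\,t$, so $d_i\geq2$ for all $i$. Hence the $H_i$ lie in one Weyl chamber, which we may take to be the ample cone. An isotropic class has $3\mid t$, so $3\mid d_i$. By \cite{SD74}, each $H_i$ embeds $S$ as a quartic, and this quartic contains no line.

\smallskip
\emph{The groups $\Aut(S')$.} For distinct $i,j,k$ the classes $H_i+H_j-H_k$ and $3H_i-H_j$ are effective roots. So a nef class with $d_1\leq d_2\leq d_3$ satisfies $d_3\leq\min(d_1+d_2,3d_1)$. Its triple of degrees is then a non-negative combination of
\[
(1,1,1),\quad(1,1,2),\quad(1,2,3),\quad(1,3,3),
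\]
for which $54D^2$ equals $9,4,0,1$. Thus the Weyl chamber has finite hyperbolic area, and its stabiliser in $O(\NS(S))$ is finite. Every $K3$ surface with this Picard lattice therefore has finite automorphism group \cite[Ch.\ 15]{Huy16a}.

If $X$ is a moduli space on $S'$, then $S$ and $S'$ have isometric transcendental lattices, so $\NS(S')$ is in the genus of $\NS(S)$. An indefinite ternary genus of determinant $d$ has a single class unless $k^3\mid4d$ for some non-square natural number $k\equiv0,1\pmod4$ \cite[Ch.\ 15, Thm.\ 21]{CS99}. Here $4d=2^3\cdot3^4$, so $\NS(S')\cong\NS(S)$.

\smallskip
\emph{The group $G$.} Each of the three quartics gives a regular Beauville involution of $X$ \cite{Bea83}. Write $\Lambda_X=H^*(S,\Z)$, with $v=(1,0,-1)$ and with $-(1,0,1)$ as half the exceptional divisor. By \cite[Thm.\ 4.1]{Deb84} these involutions act on $v^\perp$ as
\[
R_i(x)=(x,h_i)h_i-x,\qquad h_i=(1,H_i,1).
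\]
We define $R_i$ on $\Lambda_X$ by the same formula. Let $g\in\Aut(X)$ be the product of Beauville involutions with
\[
g^*=(R_3R_2R_1)^2(R_2R_1R_3)^2(R_1R_3R_2)^2.
\]
This word has even length, so it fixes every vector orthogonal to all $h_i$. Two such vectors are $v$ and $y=(9,H_1+H_2+H_3,9)$.

Attach to $x\in N_\R$ the triple of numbers $p_i=(x,h_i)$. Since $h_i^2=2$ and $(h_i,h_j)=5$ for $j\neq i$, the map $R_i$ keeps $p_i$ and replaces $p_j$ by $5p_i-p_j$. The vector
\[
e=(11,\ 9H_1-6H_2-6H_3,\ -18)
\]
is isotropic, and the six letters of $(R_1R_3R_2)^2$ act on its triple by
\begin{align*}
(-41,4,4)&\mapsto(61,4,16)\mapsto(19,76,16)\mapsto(19,19,79)\\
&\mapsto(76,19,16)\mapsto(4,61,16)\mapsto(4,-41,4).
\end{align*}
By cyclic symmetry the other two factors of $g^*$ lead to $(4,4,-41)$ and back to $(-41,4,4)$. So $g^*e-e$ is orthogonal to the $h_i$. It also lies in their span, which is non-degenerate, so $g^*e=e$. From $(e,v)=29$ and $(e,y)=9$ we get $(e,13y-4v)=1$. Thus $e$ and $13y-4v$ span a copy of $U$ fixed by $g$. As $A_X=\Z/2\Z$, the group $G=\langle g\rangle$ is numerically induced.

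Finally, say that a positive triple has type $i$ if its entries other than $p_i$ lie in $[3p_i,5p_i]$. For $j\neq i$, the map $R_j$ takes type $i$ to type $j$ and at least triples the smallest entry. In the powers of the word $g^*$ consecutive letters differ. Applying these powers to $(1,4,4)$ shows that $g$ has infinite order.
\end{proof}

\end{document}
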